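# Conservativity over Higher-order Arithmetic: More Universes, Univalence, and Unique Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg and Otten compared a type theory with one level of universes to higher-order Heyting arithmetic (HAH), and asked what happens with more levels. We answer this for any number of universes with collection, and we extend their proof-relevant theorem from first-order formulas to the universal formulas of every order. We also prove conservativity over HAH for a univalent type theory with propositional resizing. Finally, we show that unique choice destroys second-order conservativity, but that the extensional theory with unique choice remains conservative for $\Pi^0_2$ and negative formulas. For this we construct a topos with an impredicative universe that contains all propositions and is closed under quotients.

## 1 Introduction

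Proof assistants use several universes, and often add univalence or unique choice. We want to know how these features change the provable arithmetic. The closest earlier work is by Van den Berg and Otten [OB]. They study an extensional calculus $\lambda\mathrm C^+$ with impredicative universes $\mathsf{Prop}$ and $\mathsf{Set}$. They show conservativity over HAH for all formulas under the proof-irrelevant interpretation $A^\bullet$, and for first-order formulas under the proof-relevant interpretation $A^\circ$.

**Main Results.** Let $\mathrm{HAH}_n$ be HAH with $n$ inaccessible universes, and let $\mathrm{PAH}_n$ be its classical version. Let $\lambda\mathrm C^+_n$ have $n$ additional universes with collection. Call a formula *universal* if its higher-order $\forall$ occur only positively and its higher-order $\exists$ only negatively. For every $n\ge0$:

- $\lambda\mathrm C^+_n$ and $\mathrm{HAH}_n$ prove the same higher-order formulas under $\bullet$ (Theorem 12).
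- They prove the same universal formulas under $\circ$, and neither polarity condition can be dropped (Theorem 16). This is new also for $n=0$.
- Type theory with one univalent impredicative universe proves the same universal formulas as HAH, under both interpretations (Theorem 18).
- The extensional theory with unique choice proves the same $\Pi^0_2$ and negative first-order formulas as $\mathrm{HAH}_n$. With first-order excluded middle added, it proves the same first-order formulas as $\mathrm{PAH}_n$ (Corollary 23).

We also correct a point in [OB]. The truncation rule printed in its arXiv version gives unique choice. The model given there does not validate this rule, and with it the proof-irrelevant theorem is false (Proposition 6). The theorem holds when truncations eliminate only into $\mathsf{Prop}$, and that is the version we generalise. Our last result concerns the printed rule. For that rule we do not obtain intuitionistic conservativity for all first-order formulas.

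For the first three results we use the assemblies of [OB] with a generic oracle, an idea that goes back to Goodman and Beeson [Go, Be, BS]. Our oracle enumerates the sets of the ground model as well as the witnesses, which lets us go beyond first-order formulas. The last result needs a different model, which we obtain from a local operator of Pitts and a graph colouring argument.

## 2 Higher-order Arithmetic with Universes

### 2.1 The Theories

We close the sorts of HAH under products and power sets. Since pairs can be coded, this is a harmless variation on [OB]. A *set* is an element of a power sort. A set $X$ is a *subquotient* of $Y$ if there is a partial surjection $Y\rightharpoonup X$.

**Definition 1.** Let $\mathrm{HAH}_0$ be HAH. For $n\ge1$, the theory $\mathrm{HAH}_n$ has a second base sort $M$ and constants $U_1\subseteq\dots\subseteq U_n\subseteq\mathcal P(M)$, with comprehension and induction for the whole language. A set of any sort is *$i$-small* if it is a subquotient of a member of $U_i$. The new axioms, for all sorts, are:

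- **(U1)** $\mathbb N$ is $i$-small, and if $X,Y$ are $i$-small then so are $X\times Y$ and $\mathcal P(X)$.
- **(U2)** The union of an $i$-small set of $i$-small sets is $i$-small.
- **(U3)** If $X$ is $i$-small and $\forall x\in X\,\exists y\,R(x,y)$, then $\forall x\in X\,\exists y\in Y\,R(x,y)$ for some $i$-small $Y$.
- **(U4)** For $i<n$, the set $M_i:=\bigcup U_i$ is $(i+1)$-small.

These axioms adapt the small maps of Joyal and Moerdijk [JM]. Classically, and with choice, they describe $n$ inaccessible cardinals. Our conservativity results are about *HAH-formulas*, which do not mention $M$. We may assume that these formulas are closed.

A *model* of $\mathrm{HAH}_n$ is a topos with a natural numbers object and an interpretation of $M$ and the $U_i$ satisfying the axioms. The syntactic topos is a model in which exactly the provable sentences hold.

### 2.2 Changing Models

The next lemma is a version of the stability of small maps under sheaves and realizability [JM].

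**Lemma 2.** *Let $\mathcal E$ be a model of $\mathrm{HAH}_n$, let $\mathcal F$ be a topos with a natural numbers object, and let $\nabla:\mathcal E\to\mathcal F$ preserve finite limits and epimorphisms. Suppose that:*

1. *every object of $\mathcal F$ is a subquotient of some $\nabla Z$, and $\mathbb N$ is a subquotient of $\nabla\mathbb N$;*
2. *there are an object $\Theta$, which is $1$-small if $n\geq1$, and a subobject $T\subseteq\nabla\Theta$, such that every subobject of every $\nabla Z$ is the pullback of $T$ along $\nabla\varphi$ for some $\varphi:Z\to\Theta$.*

*Then $\mathcal F$ is a model of $\mathrm{HAH}_n$. Moreover, $\nabla$ preserves $i$-smallness, and every $i$-small set of $\mathcal F$ is a subquotient of $\nabla M_i$.*

*Proof.* The functor $\nabla$ preserves *regular sequents*: entailments between formulas built with $=$, $\land$, and $\exists$. We omit $\nabla$ on maps. Let $S(Z)$ be the set of $i$-small subsets of $Z$. For $a\in\nabla S(Z)$, put $\langle a\rangle:=\{z\in\nabla Z\mid (z,a)\in\nabla({\in})\}$. We interpret $M$ as $\nabla M$, and $U_i$ as $\{\langle u\rangle\mid u\in\nabla U_i\}$.

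Every $\langle a\rangle$ is small. To see this, consider in $\mathcal E$ the set of triples $(a,u,p)$ with $u\in U_i$ and $p:u\rightharpoonup a$ a partial surjection. Regular sequents express that each such $p$ is a partial surjection and that every $a$ occurs. So $\nabla$ preserves smallness, which gives (U4) and the smallness of $\mathbb N$.

For (U1), we have $\langle u\rangle\times\langle v\rangle=\langle u\times v\rangle$. By the two assumptions, there is a $\varphi:Z\times M\to\Theta$ such that every subset of $\nabla M$ is $\{x\mid T(\varphi(z,x))\}$ for some $z\in\nabla Z$. Restricting $\varphi(z,-)$ to $u$ shows that $\mathcal P\langle u\rangle$ is a quotient of $\langle\Theta^u\rangle$.

For (U3), the assumptions reduce us to the case where $X\subseteq\langle u\rangle$, the variable $y$ ranges over $\nabla Y$, and $R(x,y)$ is $T(\varphi(z,x,y))$ for a parameter $z\in\nabla Z$. In $\mathcal E$, apply (U3) to the small set $\{(x,\theta)\in u\times\Theta\mid\exists y\,\varphi(z,x,y)=\theta\}$. For all $z,u$ this gives a $b\in S(Y)$ with
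$$\forall x\in u\ \forall y\ \exists y'\in b\ \ \varphi(z,x,y')=\varphi(z,x,y).$$
Regular sequents about the set of these triples $(z,u,b)$ transfer this to $\mathcal F$, and there $\langle b\rangle$ is the required set.

For (U2), let $\mathcal X$ be a small set of small subsets of $B$. Name the partial maps $\nabla M\rightharpoonup B$ by elements of some $\nabla Z$. The previous paragraph gives a $b\in\nabla S(U_i\times Z)$ such that every member of $\mathcal X$ is the image of $\langle u\rangle$ under $z$ for some $(u,z)\in\langle b\rangle$. Then $\bigcup\mathcal X$ is a subquotient of $\langle b'\rangle$, where $b':=\{(u,z,x)\mid(u,z)\in b,\ x\in u\}$. ∎

In particular, the lemma applies to sheaves on a $1$-small frame $\Theta$, with $\nabla$ the constant sheaf functor. Our first use of this is the collapse of Joyal and Tierney [JT].

**Lemma 3.** *Let $G$ be an inhabited object in a model $\mathcal E$ of $\mathrm{HAH}_n$, and let it be $1$-small if $n\ge1$. There are a model $\mathcal F$ of $\mathrm{HAH}_n$, a conservative functor $\Delta:\mathcal E\to\mathcal F$ that preserves $\mathbb N$, smallness, and first-order logic, and a surjection $\mathbb N\to\Delta G$.*

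*Proof.* Take sheaves on the poset of finite lists over $G$, where a sieve covers $p$ if every extension of $p$ has a further extension in the sieve. The union of the generic lists is a surjection $\mathbb N\to\Delta G$. The poset and all covering sieves are inhabited, so the geometric morphism to $\mathcal E$ is an open surjection. The inverse image of an open surjection is conservative and preserves first-order logic [Jo, C3.1]. Lemma 2 gives the rest. ∎

A first-order formula is *negative* if it contains neither $\lor$ nor $\exists$.

**Lemma 4.** *Adding a well-ordering of every sort to $\mathrm{PAH}_n$ is conservative for first-order formulas. Furthermore, $\mathrm{PAH}_n$ is conservative over $\mathrm{HAH}_n$ for negative and $\Pi^0_2$ formulas.*

*Proof.* The first claim is Gödel's relativisation to $L$. The order types of $i$-small well-orders form an uncountable cardinal $\kappa_i$. It is regular by (U2), it is a strong limit in $L$ by (U1), and $\kappa_i<\kappa_{i+1}$ by (U4). So in $L$ we can take $M=\kappa_n$ and let $U_i$ consist of the proper initial segments of $\kappa_i$. A given proof needs $L$ only up to a finite successor of $\kappa_n$ (of $\omega$, if $n=0$), and this part can be built in higher-order logic; see [Ma].

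The second claim is Friedman's argument [Fr]. For any proposition $\varphi$, the sheaves for $p\mapsto((p\to\varphi)\to\varphi)$ form a Boolean topos, which models $\mathrm{PAH}_n$ by Lemma 2. For negative formulas take $\varphi=\bot$. For $\forall x\,\exists y\,R$, take $\varphi=\exists y\,R$ in the slice over $\mathbb N$. ∎

## 3 Type Theory

The calculus $\lambda\mathrm C^+$ of [OB, Appendix A] has cumulative sorts $\mathsf{Prop}\subseteq\mathsf{Set}\subseteq\mathsf{Type}$, where $\mathsf{Prop},\mathsf{Set}:\mathsf{Type}$ are closed under products over arbitrary types. It has equality reflection, propositional extensionality, finite types, $\mathbb N$, $\Sigma$, $\Pi$, $\mathrm W$, identity types, truncations, and quotients. The types $\mathrm W(x:A)\,B$ and $A/R$ have the sort of $A$.

We read all rules with full annotations: uses of cumulativity are explicit, and a type constructor records the sort in which it is formed. The same construction in two sorts then gives isomorphic types, as it does in the model of [OB].

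For $s\in\{\mathsf{Prop},\mathsf{Set}\}$, put
$$L_sY:=\Pi(Z:s)\,((Y\to Z)\to Z),\qquad \exists^s(x:A)\,B:=L_s(\Sigma(x:A)\,B).$$

**Definition 5.** The theory $\lambda\mathrm C^+_n$ has cumulative universes
$$\mathsf{Prop},\mathsf{Set}:\mathsf{Type}_1:\dots:\mathsf{Type}_n:\mathsf{Type}_{n+1}=\mathsf{Type}.$$
The new universes are predicative: forming $\Pi$ or $\mathrm W$ in $\mathsf{Type}_i$ requires both arguments to be in $\mathsf{Type}_i$. Truncations eliminate only into $\mathsf{Prop}$. For both choices of $s$, for $A:\mathsf{Type}_i$ with $1\le i\le n$, for any type $B$, and for $R:A\to B\to s$, we assume *collection*:
$$\big(\Pi(a:A)\,\exists^s(b:B)\,R\,a\,b\big)\to\exists^s(C:\mathsf{Type}_i,\ g:C\to B)\ \Pi(a:A)\,\exists^s(c:C)\,R\,a\,(g\,c).$$

The theory $\lambda\mathrm C^!_n$ differs in two ways. Truncations eliminate into all families of h-propositions, which gives unique choice, and collection is assumed only for $s=\mathsf{Prop}$.

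For $n=0$ there are no collection axioms, and $\lambda\mathrm C^!_0$ has the rules printed in [OB]. Axioms like collection are the usual way of obtaining inaccessible sets from universes [We, GA, Ba]. Our upper bounds also hold for the weaker theories without them.

Both interpretations of logic send sort $j$ to $\mathcal P^j\mathbb N$, where $\mathcal PX:=X\to\mathsf{Prop}$. The type $A^\circ$ reads $\lor,\land,\to,\exists,\forall$ as $+,\times,\to,\Sigma,\Pi$. The type $A^\bullet$ also truncates $+$ and $\Sigma$. The known conflict between impredicative $\mathsf{Set}$ and decidable propositions [CPS] limits what we can hope for.

**Proposition 6.** *Let $A:=\neg\forall X^1\,(0\in X\lor0\notin X)$. Then $\lambda\mathrm C^+_0$ proves $A^\circ$, and $\lambda\mathrm C^!_0$ proves $A^\bullet$. If $\mathrm{HAH}_n$ is consistent, it does not prove $A$.*

*Proof.* In both cases the hypothesis gives $P+\neg P$ for every $P:\mathsf{Prop}$. For $A^\bullet$ we use that this sum is an h-proposition. So there is a $d:\mathsf{Prop}\to2$ with $(d\,P=1)\leftrightarrow P$. Put $E:=\Sigma(X:\mathsf{Set})\,X$ and $Y:=(E\to2):\mathsf{Set}$, and define $y_0:Y$ by
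$$y_0\,e:=d\,\|\Sigma(y:Y)\,(e=\langle Y,y\rangle)\times(y\,e=0)\|.$$
By uniqueness of identity proofs, $y\mapsto\langle Y,y\rangle$ is injective. Hence $y_0\langle Y,y_0\rangle$ is $1$ iff it is $0$, a contradiction. For the last claim, $\mathrm{PAH}_n$ refutes $A$ and is consistent by Lemma 4. ∎

The model of [OB] misses this because its truncation eliminator need not be tracked by a realizer when the motive lies outside $\mathsf{Prop}$.

## 4 Interpreting Higher-order Arithmetic in Type Theory

Fix $s\in\{\mathsf{Prop},\mathsf{Set}\}$. We use the standard setoid interpretation $A^s$ of higher-order logic. A sort becomes a type with an $s$-valued equivalence relation $\sim$. Its power sort consists of the $s$-valued predicates that respect $\sim$, compared pointwise. Disjunctions and existential quantifiers are wrapped in $L_s$. Since $s$ is impredicative, this interpretation satisfies HAH.

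**Proposition 7.** *If $\mathrm{HAH}_n\vdash A$, then $A^s$ is inhabited, using collection only for $s$.*

*Proof.* Interpret $M$ as $\Sigma(X:\mathsf{Type}_n)\,X$, and let $U_i$ consist of the fibres over the types $X:\mathsf{Type}_i$. A set is then $i$-small iff it is a subquotient of some $X:\mathsf{Type}_i$. The types $\mathbb N$, $X\times Y$, and $X\to s$ give (U1). The type $\Sigma(X:\mathsf{Type}_i)\,X$ gives (U4).

The domain of a partial map on $X:\mathsf{Type}_i$ is again a type in $\mathsf{Type}_i$. For (U3), apply collection to this domain and take the image of $g$. For (U2), apply it with $B$ the type of pairs consisting of an $X':\mathsf{Type}_i$ and a partial map on $X'$. We obtain a family $(X'_c)_{c:C}$, and the union is a subquotient of $\Sigma(c:C)\,X'_c$. ∎

A subformula is *positive* if it lies in the antecedent of an even number of implications, and in *negative position* otherwise. As in the introduction, an HAH-formula is *universal* if every quantifier of sort at least $1$ is a positive $\forall$ or an $\exists$ in negative position. This includes all first-order and all $\Pi^1_1$ formulas.

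**Corollary 8.** *Suppose that $\mathrm{HAH}_n$ proves the HAH-formula $A$. Then $\lambda\mathrm C^+_n$ and $\lambda\mathrm C^!_n$ prove $A^\bullet$. If $A$ is universal, then $\lambda\mathrm C^+_n$ proves $A^\circ$.*

*Proof.* Map $\mathcal P^j\mathbb N$ into the $j$-th setoid by $\iota_0:=\mathrm{id}$ and
$$\iota_{j+1}X:=\lambda z\,\exists^s(x)\,(X\,x\times(z\sim\iota_jx)).$$
Induction on $j$, using function and propositional extensionality, gives $(\iota x\sim\iota x')\leftrightarrow(x=x')$ and $(\iota x\in\iota X)\leftrightarrow X\,x$.

For $s=\mathsf{Prop}$, each $\iota_j$ is surjective up to $\sim$, because inductively $Z\sim\iota_{j+1}(Z\circ\iota_j)$. So $A^{\mathsf{Prop}}\leftrightarrow A^\bullet$.

For $s=\mathsf{Set}$, we have $L_sY\leftrightarrow Y$ whenever $Y:\mathsf{Set}$. So the connectives and the number quantifiers of $A^s$ are equivalent to the proof-relevant ones. By induction on subformulas, we get $B^s(\iota\vec x)\to B^\circ(\vec x)$ in positive positions and the converse in negative positions. For a positive higher-order $\forall$ we restrict along $\iota$. For a higher-order $\exists$ in negative position we apply $\iota$ to the witness. ∎

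## 5 Interpreting Type Theory in Higher-order Arithmetic

### 5.1 Models from Categories

We will build two extensional models, so we first isolate what they need.

**Proposition 9.** *Let $\mathcal C$ be locally cartesian closed, with finite colimits, a natural numbers object, and $\mathrm W$-types in all slices. For each universe $s$, let a map $E_s\to V_s$ be given, and call its pullbacks $s$-maps. Count every map as a $\mathsf{Type}$-map. Suppose that:*

1. *the classes of maps increase with $s$, and $V_s\to1$ is an $s'$-map whenever $s:s'$;*
2. *the classes are closed under the type constructors, as the formation rules demand;*
3. *every $\mathsf{Prop}$-map is a monomorphism and has a unique classifying map.*

*Then $\mathcal C$ gives a model of $\lambda\mathrm C^+_n$ without collection. If every monomorphism is a $\mathsf{Prop}$-map, then truncations eliminate into all h-propositions.*

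*Proof.* We use the local universes construction [LW]. A type over $\Gamma$ is a map $E\to V$ together with a map $\Gamma\to V$, and substitution is precomposition. Choose pullback squares between consecutive universes. These interpret cumulativity, and we decode every code in the last universe.

Given the local universes involved, the premises of a rule are represented by a single object, built with finite limits and dependent products. We perform the categorical construction once over this object. For a formation rule of sort $s$, condition 2 lets us choose a map from this object to $V_s$ that classifies the result. We transport the introduction and elimination maps along the resulting isomorphism. None of these choices depends on $\Gamma$, so all operations commute strictly with substitution.

Identity types are diagonals. Quotients are coequalisers, which are stable under pullback by local cartesian closure. The truncation of $Y$ is $L_{\mathsf{Prop}}Y$. Condition 3 gives propositional extensionality. Under the final hypothesis, every family of h-propositions is isomorphic to one in $\mathsf{Prop}$. ∎

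### 5.2 Assemblies

To give codes to small assemblies, we need a set that contains their elements.

**Lemma 10.** *In $\mathrm{HAH}_n$ there are sets $D_1\subseteq\dots\subseteq D_n$ such that both $M_i$ and the set of $i$-small subsets of $D_i$ inject into $D_i$. For $i<n$, the set $D_i$ is $(i+1)$-small.*

*Proof.* Let $W_i$ be the set of well-founded trees with two kinds of nodes: leaves labelled by elements of $M_i$, and nodes that branch over a subset of a member of $U_i$. Let $D_n$ be $W_n$ modulo bisimilarity, and let $D_i$ be the image of $W_i$. The leaves embed $M_i$.

Let $X\subseteq D_i$ be $i$-small. By (U3), it is the image of a family of trees in $W_i$ indexed by a subset of a member of $U_i$. Join these trees under a new root. The class of the resulting tree depends only on $X$, and it determines $X$.

Finally, a tree is a set of finite paths with entries in $M_i$ and $\mathcal P(M_i)$. So $W_i$ is $(i+1)$-small by (U1) and (U4). ∎

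Let $\mathcal E$ model $\mathrm{HAH}_n$, and let $h:\mathbb N\to\mathbb N$ be a map in $\mathcal E$. An *assembly* is a set in which every element has an inhabited set of numbers as its realizers. A morphism is a function that is tracked on realizers by a partial $h$-recursive function. We call this category $\mathrm{Asm}(\mathcal E,h)$.

From [OB, Section 5] we use the constructions of finite types, $\mathbb N$, $\Sigma$, $\Pi$, $\mathrm W$, identity types, and quotients of assemblies. We also use that subsingletons and partial equivalence relations (PERs) have the closure properties of $\mathsf{Prop}$ and $\mathsf{Set}$. These constructions work unchanged with an oracle.

**Theorem 11.** *$\mathrm{Asm}(\mathcal E,h)$ is a model of $\lambda\mathrm C^+_n$.*

*Proof.* Let $V_{\mathsf{Prop}}$ be the set of subsingletons and $V_{\mathsf{Set}}$ the set of PERs. Let $V_{\mathsf{Type}_i}$ be the set of assemblies whose carrier is an $i$-small subset of $D_i$. In each case every number realizes every element.

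By Lemma 10, the set $D_i$ has codes for numbers, pairs, lists, and small subsets. The elements of $\Sigma$, $\Pi$, $\mathrm W$, and quotients are pairs, graphs, sets of paths, and equivalence classes, so they have codes too. The resulting carriers are small by (U1) and (U2). PERs are coded in $D_1$ in the same way, and $V_{\mathsf{Type}_i}\subseteq\mathcal P(\mathbb N\times D_i)$ is coded by an $(i+1)$-small subset of $D_{i+1}$. So Proposition 9 applies.

It remains to check collection. For an assembly $Y$, let $\rho(Y)$ be the set of pairs of numbers that realize a common element. If $Z$ is a PER, then the PER $Y\to Z$ depends only on $\rho(Y)$ and $Z$. Hence $L_sY$ depends only on $\rho(Y)$.

Put $Y_a:=\Sigma(b:B)\,R\,a\,b$ and $Y^g_a:=\Sigma(c:C)\,R\,a\,(g\,c)$. Call $(C,g)$ *good* if every $c$ has the same realizers as $g\,c$, and $\rho(Y^g_a)=\rho(Y_a)$ for all $a$. Good pairs exist. Indeed, applying (U3) to the triples $(a,r,r')$ with $(r,r')\in\rho(Y_a)$ gives a small subset of $B$ that contains enough witnesses. We index it by a small set $C\subseteq M_i$ and copy the realizers from $B$.

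For a good pair, an element $t$ of the premise $\Pi(a)\,L_sY_a$ is also an element of $\Pi(a)\,L_sY_a^g$. So $\lambda Z\,\lambda k\,k\langle C,g,t\rangle$ is an element of the conclusion. We can compute a realizer for it from a realizer for $t$ independently of the good pair, because $C$ is realized by $0$ and $g$ by the identity. The conclusion is a PER, so this element does not depend on the pair either. It therefore defines the required morphism. ∎

## 6 Proof-irrelevant Conservativity

**Theorem 12** (proof-irrelevant conservativity). *For every HAH-formula $A$, we have $\mathrm{HAH}_n\vdash A$ iff $A^\bullet$ is inhabited in $\lambda\mathrm C^+_n$.*

*Proof.* One direction is Corollary 8. For the other, apply Theorem 11 to the syntactic topos with a recursive $h$. Then $\mathrm{HAH}_n$ proves that the subsingleton interpreting $A^\bullet$ is inhabited. The new universes do not occur in $A^\bullet$, so this is the same subsingleton as in [OB]. By [OB, Section 6], HAH proves that it is inhabited iff $A$ holds. ∎

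## 7 Proof-relevant Conservativity

We now look for a model in which the true subformulas of $A$ come with witnesses.

**Definition 13.** Let $A$ be an HAH-sentence. In a model of type theory, a *truth system* for $A$ consists of $\mathsf{Prop}$-valued relations $\varepsilon_j$ and $\sim_j$ on $\mathbb N$, up to the highest sort in $A$, and a $\mathsf{Prop}$-valued family $[B]$ for every subformula $B$. All variables of $[B]$ range over $\mathbb N$. We require that:

1. $\sim_0$ is equality, $\varepsilon_j$ respects $\sim_j$ on the left, and $(y\sim_{j+1}y')\leftrightarrow\Pi(x:\mathbb N)\,(x\,\varepsilon_j\,y\leftrightarrow x\,\varepsilon_j\,y')$;
2. on atomic formulas, $[-]$ reads $\in^j$ and $=^j$ as $\varepsilon_j$ and $\sim_j$;
3. up to logical equivalence, $[-]$ commutes with the proof-relevant connectives, where quantifiers of every sort are read as $\Sigma$ and $\Pi$ over $\mathbb N$.

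For example, condition 3 asks for a map from the proposition $[\exists y\,B]$ to the type $\Sigma(y:\mathbb N)\,[B]$.

**Lemma 14.** *Assume function and propositional extensionality. If a universal sentence $A$ has a truth system, then $A^\circ\to[A]$ and $A^\bullet\to[A]$.*

*Proof.* Define $\iota_j:\mathbb N\to\mathcal P^j\mathbb N$ by $\iota_0:=\mathrm{id}$ and
$$\iota_{j+1}y:=\lambda z\,\|\Sigma(x:\mathbb N)\,(x\,\varepsilon_j\,y)\times(z=\iota_jx)\|.$$
Condition 1 and induction on $j$ give $(\iota_jx=\iota_jx')\leftrightarrow(x\sim_jx')$ and $(\iota_jx\in\iota_{j+1}y)\leftrightarrow(x\,\varepsilon_j\,y)$.

For $*\in\{\circ,\bullet\}$, we prove $B^*(\iota\vec x)\to[B](\vec x)$ in positive positions and the converse in negative positions. We have just treated the atomic formulas. The cases $\bot$, $\top$, $\land$, $\to$, and $\forall y^0$ follow directly from condition 3.

For $\lor$ and $\exists y^0$ in a negative position, condition 3 supplies the witness. In a positive position we may eliminate the truncation, since $[B]$ is in $\mathsf{Prop}$.

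For a positive higher-order $\forall$, instantiate it at each $\iota y$. For a higher-order $\exists$ in a negative position, condition 3 gives a number $y$, and we take $\iota y$ as the witness. ∎

**Proposition 15.** *For every HAH-sentence $A$ there are a model $\mathcal F$ of $\mathrm{HAH}_n$, an oracle $h$, and a truth system for $A$ in $\mathrm{Asm}(\mathcal F,h)$, such that $[A]$ is inhabited only if $\mathrm{HAH}_n\vdash A$.*

*Proof.* Start from the syntactic topos. Finitely many applications of Lemma 3 give surjections $g_j:\mathbb N\to\Delta\mathcal P^j(\mathbb N)$ up to the highest sort in $A$, with $g_0=\mathrm{id}$. For a formula $B$, let $B^\#\subseteq\mathbb N^k$ be the pullback of $\Delta B$ along these maps. The functor $\Delta$ preserves first-order logic and the $g_j$ are surjective. So $\#$ commutes with the connectives, and it turns every quantifier into a number quantifier.

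Let $Q\subseteq\mathbb N$ consist of $0$ and the numbers $1+\langle\ulcorner B\urcorner,\vec x\rangle$, where $B$ is a subformula of $A$ and $\vec x\in B^\#$. One more application of Lemma 3 gives a model $\mathcal F$ with a map $h:\mathbb N\to\mathbb N$ whose image is $Q$. This step preserves the properties of $\#$.

Let $[B](\vec x)$ be the subsingleton $\{*\mid\vec x\in B^\#\}$, and define $\varepsilon_j$ and $\sim_j$ likewise. Condition 2 holds by definition. Condition 1 holds because $\Delta$ preserves the equality and extensionality axioms. In condition 3, all realizers are trivial except those for
$$[\exists y\,B]\to\Sigma(y:\mathbb N)\,[B],\qquad[B\lor C]\to[B]+[C].$$
For these, search for the least $t$ such that $h(t)$ codes a suitable instance of $B$, or of $B$ or $C$. The test is decidable, and the antecedent guarantees that the search ends. So it defines a function that is tracked relative to $h$.

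If $[A]$ is inhabited, then $A^\#$ holds in $\mathcal F$. All our functors are conservative, so $A$ holds in the syntactic topos. ∎

**Theorem 16** (proof-relevant conservativity). *For every universal HAH-formula $A$, we have $\mathrm{HAH}_n\vdash A$ iff $A^\circ$ is inhabited in $\lambda\mathrm C^+_n$.*

*Proof.* One direction is Corollary 8. The other follows from Theorem 11, Lemma 14, and Proposition 15. ∎

Both polarity conditions are needed, already for $n=0$. The sentence of Proposition 6 has a single higher-order quantifier, a $\forall$ in negative position. The choice axiom in [OB, Section 7] is another counterexample, and its only offending quantifier is a positive $\exists$.

## 8 Univalent Conservativity

Let $\lambda\mathrm U$ be intensional type theory with finite types, $\mathbb N$, $\Sigma$, $\Pi$, identity types, function extensionality, and one univalent universe $\mathcal U$. This universe contains the finite types and $\mathbb N$. It is closed under $\Sigma$, identity types, and products over arbitrary types. Let $\mathsf{Prop}$ consist of the h-propositions in $\mathcal U$, and put $\|Y\|:=L_{\mathsf{Prop}}Y$.

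The next proposition shows that $A^\bullet$ is then the usual logic of homotopy type theory.

**Proposition 17.** *In $\lambda\mathrm U$, every h-proposition $P$ is equivalent to $\|P\|$. Hence propositional resizing and unique choice are derivable.*

*Proof.* Call a type $X$ *local* if, for every h-proposition $P$ in every extension of its context, $\|P\|$ implies that the constant map $X\to(P\to X)$ is an equivalence. We show that every type is local, by induction on its formation.

If $X:\mathcal U$, then being an equivalence is here a proposition in $\mathcal U$. It follows from $P$, and therefore from $\|P\|$. Local types are closed under $\Sigma$, $\Pi$, and identity types, because $P$-null types are [RSS].

For $\mathcal U$ itself we argue as for lex modalities in [RSS]. The inverse sends $B:P\to\mathcal U$ to $\Pi(p:P)\,B\,p$, which lies in $\mathcal U$ by impredicativity. One composite is the identity by univalence and the locality of small types. The other is the identity because any $p:P$ makes this product equivalent to $B\,p$.

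Finally, take $X=P$. Then $\|P\|$ gives $P\simeq(P\to P)$, and hence $P$. ∎

We use the following result of Uemura [Ue, Sections 3–5]. Let $\mathcal S$ model extensional type theory with $\Pi$, $\Sigma$, a unit type, disjoint finite sums, images, and an impredicative universe containing $\mathbb N$. Then the fibrations of cubical objects in $\mathcal S$ model intensional type theory with function extensionality and a univalent impredicative universe. Uemura also finds a proposition in cubical assemblies that cannot be resized. By Proposition 17, it is not definable in $\lambda\mathrm U$.

**Theorem 18** (univalent conservativity). *For every universal HAH-formula $A$, we have $\mathrm{HAH}\vdash A$ iff $\lambda\mathrm U$ proves $A^\bullet$ iff $\lambda\mathrm U$ proves $A^\circ$.*

*Proof.* For $n=0$, Section 4 uses neither equality reflection nor uniqueness of identity proofs. So it applies to $\lambda\mathrm U$, with $\mathcal U$ in place of $\mathsf{Set}$.

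Conversely, take $\mathcal S=\mathrm{Asm}(\mathcal F,h)$ from Proposition 15, with its universe of PERs. The constant presheaf functor preserves $\mathbb N$, sums, $\Sigma$, and $\Pi$. Constant families are discrete, so they are fibrations and their path types express equality. The truth system therefore passes to the cubical model. If $A^\bullet$ or $A^\circ$ is provable, then $[A]$ is inhabited there by Lemma 14. Evaluating at the $0$-cube shows that $[A]$ is inhabited in $\mathcal S$, so $\mathrm{HAH}\vdash A$. ∎

## 9 Extensional Conservativity with Unique Choice

A model of $\lambda\mathrm C^!_n$ has to be a topos, with a universe in which every product has a chosen code. Hyland's category of PERs has such codes over assemblies, but in the effective topos it is only weakly complete [Hy, HRR]. It is also not closed under the quotients of that topos. We therefore pass to a subtopos.

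### 9.1 Pitts's Topos

In this section, our sets are those of the syntactic topos of $\mathrm{PAH}_n$ with a well-ordering of every sort. For $S\subseteq\mathbb N$, let $J(S)$ be the least set such that:

- $\langle0,t\rangle\in J(S)$ for every $t\in S$;
- $\langle1,e\rangle\in J(S)$ if the Kleene application $e\,k$ is defined and lies in $J(S)$ for all sufficiently large $k$.

This is Pitts's local operator on the effective topos [Pi, vO]. Let $\mathcal J$ be its topos of sheaves, with constant objects functor $\nabla$. A subobject of $\nabla Z$ is given by a map $\varphi:Z\to\mathcal P(\mathbb N)$. It is contained in $\psi$ if a single recursive function maps each $\varphi(z)$ into $J(\psi(z))$. The subobject $\mathbb N\subseteq\nabla\mathbb N$ is given by $k\mapsto\{k\}$. So Lemma 2 applies with $\Theta=\mathcal P(\mathbb N)$.

We need three more facts.

- **(J1)** $J(S)\cap J(S')=J(S\cap S')$. This follows by induction on membership of $J(S)$, because cofinite sets are closed under intersection.
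- **(J2)** $\mathcal J$ satisfies $\forall x\in\nabla\mathbb N\ \exists m\in\mathbb N\ (x\le m)$. Indeed, $\langle1,\lambda k\,\langle0,k\rangle\rangle$ lies in $J\{m\mid x\le m\}$ for every $x$.
- **(J3)** A first-order sentence holds in $\mathcal J$ iff it is true. This is a theorem of Lee and Van Oosten [LO]. For each sentence, its proof takes place within PAH.

### 9.2 Subcountable Families

An object is *subcountable* if it is a subquotient of $\mathbb N$. The following argument adapts the one for discrete objects in [HRR].

**Proposition 19.** *In $\mathcal J$, the maps with subcountable fibres are closed under $\Sigma$, under quotients, and under products along arbitrary maps. If $A$ is subcountable, then so is every $\mathrm W(a\in A)\,B_a$.*

*Proof.* Let $\Gamma\subseteq\nabla Z$, let $A\to\Gamma$ be any map, and let $B\to A$ have subcountable fibres. We construct a partial surjection $\Gamma\times\mathbb N\rightharpoonup\Pi_AB$ over $\Gamma$. Every object is covered by such a $\Gamma$, so this settles products.

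The object of pairs $(a,p)$, with $p:\mathbb N\rightharpoonup B_a$ a partial surjection, covers $A$. It is a subquotient of some $\nabla W$. So there is a subobject $\alpha$ of $\nabla(Z\times W)$ whose elements $(z,w)$ name such pairs $(a_{z,w},p_{z,w})$, with $a_{z,w}$ ranging over all of $A_z$. A section $f\in\Pi(a\in A_z)\,B_a$ gives the set
$$S_f:=\{(w,k)\mid\alpha(z,w)\land p_{z,w}(k)=f(a_{z,w})\}.$$

Every subset of $\nabla W\times\mathbb N$ is the set $S_\varphi$ named by some $\varphi\in\nabla(\mathcal P(\mathbb N)^{W\times\mathbb N})$. Call $S_\varphi$ *total* if $\forall w\,(\alpha(z,w)\to\exists k\,(w,k)\in S_\varphi)$. The realizers of this statement form the set
$$\mathrm{Tot}(z,\varphi):=\big\{r\ \big|\ \forall w\ \forall t\in\alpha(z,w)\ \ r\,t\in J\{\langle k,t'\rangle\mid t'\in\varphi(w,k)\}\big\}.$$
So in $\mathcal J$, the set $S_\varphi$ is total iff some $r\in\mathbb N$ belongs to $\mathrm{Tot}(z,\varphi)$, where membership means $\nabla({\in})$. Say that $r$ *codes* $f$ if $r\in\mathrm{Tot}(z,\varphi)$ for some $\varphi$ with $S_\varphi=S_f$. Every section has a code.

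Suppose that $r$ codes $f$ and $f'$, through $\varphi$ and $\varphi'$. By (J1), we have $r\in\mathrm{Tot}(z,\varphi\cap\varphi')$ for the pointwise intersection. So $S_f\cap S_{f'}$ contains a total set, which forces $f=f'$. Hence coding is the required partial surjection.

For $\Sigma$, take $A=\Gamma$. We get a partial surjection $\Gamma\times\mathbb N\rightharpoonup B$, whose domain is a subobject of $\nabla(Z\times\mathbb N)$. Pull a subcountable family over $B$ back to this domain and repeat the construction. This presents the sum as a subquotient of $\Gamma\times\mathbb N\times\mathbb N$. Quotients are immediate.

For $\mathrm W$, let $T_k$ be the set of trees cut off at depth $k$. Then $T_0\subseteq1$, and $T_{k+1}$ embeds in $\Sigma(a\in A)\,(B_a\to T_k)$. By internal induction, every $T_k$ is subcountable. The $\mathrm W$-type embeds in $\Pi(k\in\mathbb N)\,T_k$, so it is subcountable as well. ∎

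### 9.3 Choosing Codes

To obtain codes, we will embed all fibres of a family into one fixed object. We do this by identifying many points of the base. The danger is that this creates new loops, which would identify distinct elements of one fibre. The next lemma prevents this: every new loop comes from an old loop with backtracking, and one large number determines the shape of that backtracking.

Let $\chi:Z\times Z\to C$, and let $w=w_1\dots w_l$ be a nonempty word over $C$. Write $u\,R_w\,u'$ if there are $u=u_0,\dots,u_l=u'$ with $\chi(u_{j-1},u_j)=w_j$ for all $j$. We compose relations from left to right.

**Lemma 20.** *For every set $C$ there is a set $\Lambda$, which is $i$-small if $C$ is, such that every $\chi:Z\times Z\to C$ has a colouring $c:Z\to\Lambda$ with the following property. Suppose that $c(a_j)=c(b_j)$ for $j=1,\dots,l$, and put $w_j:=\chi(b_j,a_{j+1})$, where $a_{l+1}:=a_1$. Then for all sufficiently large $m$ there is a $u\in Z$ with*
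$$u\ (R_w^{\,m}R_w^{-m})^m\,R_w\ u.$$

*Proof.* For a word $w$ of length $l$, consider the directed graph on $Z\times\mathbb Z/l$ with an edge $(z,j-1)\to(z',j)$ whenever $\chi(z,z')=w_j$. Label each vertex with the suprema in $\mathbb N\cup\{\infty\}$ of the lengths of its outgoing and of its incoming directed walks. The *core* is the induced subgraph on the vertices where both are $\infty$.

The *net length* of an undirected walk is the number of forward steps minus the number of backward steps. In a component of the core, the net lengths of closed walks form a subgroup $d\mathbb Z$. Choosing a base point gives a map $p$ from the component to $\mathbb Z/d$ that increases by $1$ along each edge. Add $d$ and the value of $p$ to the label of every vertex in the core.

There are countably many labels. Let $c(z)$ record the label of $(z,j)$ for every $w$ and $j$, and let $\Lambda$ be the set of all possible records.

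Now take $a_j,b_j,w$ as in the statement, and put $v_j:=(b_{j+1},j)$ for $j\in\mathbb Z/l$. Each $v_{j-1}$ has an edge to $(a_{j+1},j)$, which has the same label as $v_j$. A finite supremum changes strictly along an edge, always in the same direction. Going around the cycle therefore shows that all these vertices lie in the core. It then shows that they have the same $d$, and that $l\equiv0\pmod d$. So the core has a closed walk $x_0,\dots,x_s$ at $v_0$ of net length $l$.

Let $t_k$ be the net length of this walk up to $x_k$, and choose $r$ with $|t_k|\le rl$ for all $k$. For each $k$, choose a directed walk of length $t_k+rl$ in the whole graph that ends at $x_k$. It starts at a vertex $(y_k,0)$. For $k=0$ we take the last $rl$ steps of the walk for $k=s$, so that $y_s\,R_w\,y_0$.

Let $m\ge\max(2r,s)$. Both $(y_k,0)$ and $(y_{k+1},0)$ reach the head of the edge between $x_k$ and $x_{k+1}$, by directed walks of the same length, which is at most $ml$. This head lies in the core, so the two walks have a common extension to length $ml$. Hence $y_k\,R_w^{\,m}R_w^{-m}\,y_{k+1}$. This relation also relates $y_0$ to itself, so we can pad the $s$ steps to $m$ steps. Thus $u:=y_0$ works. ∎

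**Proposition 21.** *For every set $K$ there is an object $I_K$ of $\mathcal J$, which is $i$-small if $K$ is, with the following property. If the fibres of $Y\to X$ are subquotients of $\nabla K$, then some map $Y\to I_K$ is injective on each fibre.*

*Proof.* As in Proposition 19, there are a partial surjection $q:\nabla Z\rightharpoonup X$ and, for $z$ in its domain, partial surjections $e(z,-):\nabla K\rightharpoonup Y_{qz}$. Equations between partial terms will imply that both sides are defined.

The predicates $qz=qz'$ and $e(z,k)=e(z',k')$ are given by a single map $\chi_0:Z\times Z\to\mathcal P(\mathbb N)^{1+K\times K}$. Put
$$\chi(z,z'):=(\chi_0(z,z),\ \chi_0(z,z'),\ \chi_0(z',z')).$$
The codomain of $\chi$ depends only on $K$. Take $\Lambda$ and $c$ from Lemma 20.

In $\mathcal J$, let $\approx$ be the equivalence relation on $Y$ generated by $e(z,k)\approx e(z',k)$ for $c(z)=c(z')$. Put $I_K:=\mathcal P(\nabla(\Lambda\times K))$, and send $y$ to $\{(c(z),k)\mid e(z,k)\approx y\}$. Two elements with the same image are related by $\approx$. So it suffices to show that $y\approx y'$ implies $y=y'$ for $y,y'$ in the same fibre.

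We reason in $\mathcal J$. A chain from $y$ to $y'$ has the form
$$y=e(a_1,k_1),\qquad c(a_j)=c(b_j),\qquad e(b_j,k_j)=e(a_{j+1},k_{j+1})\quad(1\le j\le l),$$
where $e(a_{l+1},k_{l+1})=y'$. Since $y$ and $y'$ lie in the same fibre, we can take $a_{l+1}=a_1$. Put $w_j:=\chi(b_j,a_{j+1})$.

The functor $\nabla$ preserves finite limits. So recursion on $l$ turns the list of pairs $(a_j,b_j)$ into an element of $\nabla P$, where $P$ is the set of nonempty lists of pairs of equal colour. Lemma 20 assigns a threshold in $\nabla\mathbb N$ to this element. By (J2), some $m\in\mathbb N$ with $m\ge1$ exceeds the threshold. Since $\nabla$ preserves regular sequents, we get an element of $\nabla\mathrm{List}(Z)$ that witnesses the conclusion of the lemma for $m$. Its length is determined by $l$ and $m$, so it lies in $\mathbb N$. Reading off the entries, we obtain in $\mathcal J$ a closed walk
$$u\ (R_w^{\,m}R_w^{-m})^m\,R_w\ u.$$

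Consider any step $v\,R_w\,v'$. The letter $w_j$ determines the truth of $qz=qz'$ for every pair with that letter, and we know that $qb_j=qa_{j+1}$. So all points in the step have the same image under $q$. The letter $w_j$ also determines the relation $e(z,k)=e(z',k')$ between $k$ and $k'$. Let $H$ be the composite of these $l$ relations. Each $e(z,-)$ is onto its fibre, so
$$e(v,k)=e(v',k')\iff k\,H\,k'.$$

Next, $w_1$ determines the kernel of $e(v,-)$, and $w_l$ determines the kernel of $e(v',-)$. The point $u$ both starts and ends a step, so these kernels are the same PER $\sim$. Hence $e(v,-)$ and $e(v',-)$ induce bijections $t_v,t_{v'}:\nabla K/{\sim}\to Y_{qv}$. The permutation $\theta:=t_{v'}^{-1}t_v$ is induced by $H$, so it is the same for all steps.

Composing along the closed walk gives $\theta=\mathrm{id}$, because the backtracking cancels. Our chain shows that $k_1\,H\,k_{l+1}$, so $k_1\sim k_{l+1}$. Since $w_l=\chi(b_l,a_1)$, the kernel of $e(a_1,-)$ is also $\sim$. We conclude that $y=e(a_1,k_1)=e(a_1,k_{l+1})=y'$. ∎

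### 9.4 Interpretation

**Theorem 22.** *$\mathcal J$ is a model of $\lambda\mathrm C^!_n$.*

*Proof.* We apply Proposition 9, with the membership families over
$$V_{\mathsf{Prop}}:=\mathcal P(1),\qquad V_{\mathsf{Set}}:=\{S\subseteq I_{\mathbb N}\mid S\text{ subcountable}\},\qquad V_{\mathsf{Type}_i}:=\{S\subseteq I_{M_i}\mid S\text{ is }i\text{-small}\}.$$
The $\mathsf{Prop}$-maps are all the monomorphisms. By Proposition 21 and Lemma 2, the $\mathsf{Set}$-maps are all maps with subcountable fibres, and the $\mathsf{Type}_i$-maps are all maps with $i$-small fibres.

The closure conditions follow from Proposition 19, (U1), and (U2). The smallness of $I_K$ and (U4) put each universe in the next one. Collection is (U3), because the family of all $i$-small subsets of an object is a $\mathsf{Type}_i$-map, so each of these subsets has a code. ∎

**Corollary 23** (conservativity with unique choice). *Let $A$ be a first-order formula and let $*\in\{\bullet,\circ\}$.*

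1. *$\mathrm{PAH}_n\vdash A$ iff $A^*$ is inhabited in $\lambda\mathrm C^!_n$ extended with excluded middle for first-order formulas.*
2. *If $A$ is negative or $\Pi^0_2$, then $\mathrm{HAH}_n\vdash A$ iff $A^*$ is inhabited in $\lambda\mathrm C^!_n$.*

*Proof.* Unique choice extracts the least witness of an inhabited decidable predicate on $\mathbb N$. By induction on $A$, this gives $A^\bullet\leftrightarrow A^\circ$ in both situations. So we consider only $A^\bullet$.

By Theorem 22 and (J3), the topos $\mathcal J$ models $\lambda\mathrm C^!_n$ with first-order excluded middle. It interprets $A^\bullet$ as the truth value of $A$. So if $A^\bullet$ is inhabited, then (J3) gives a proof of $A$ in $\mathrm{PAH}_n$ with well-orderings. Lemma 4 now gives both upper bounds.

The lower bound in 2 is Corollary 8. For the lower bound in 1, apply Lemma 4 and Corollary 8 to the negative translation of $A$, and then use first-order excluded middle. ∎

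## 10 Conclusion and Future Work

Each additional universe with collection corresponds to one inaccessible universe in higher-order arithmetic. Since proofs are finite, our results also hold for the unions over all $n$. The class of formulas on which type theory and arithmetic agree depends on how existence is treated:

- with truncations that eliminate only into $\mathsf{Prop}$, it contains all formulas;
- with proof-relevant logic, or with one univalent impredicative universe, it contains all universal formulas;
- with both equality reflection and unique choice, it contains the $\Pi^0_2$ and negative formulas, but not all second-order formulas.

Three questions remain. We do not know whether $\lambda\mathrm C^!_n$ is conservative over $\mathrm{HAH}_n$ for all first-order formulas. Our model cannot show this, because its first-order arithmetic is classical. We also do not know whether Theorem 18 extends to several univalent universes with resizing. Finally, without collection we have only upper bounds, and Carneiro [Ca] shows that closely related theories can be unexpectedly strong.

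## References

- [Ba] B. Barras. Sets in Coq, Coq in sets. *J. Formalized Reasoning* 3, 2010.
- [Be] M. Beeson. Goodman's theorem and beyond. *Pacific J. Math.* 84, 1979.
- [BS] B. van den Berg, L. van Slooten. Arithmetical conservation results. *Indag. Math.* 29, 2018.
- [Ca] M. Carneiro. CIC + EM ⊢ Con(ZF). arXiv:2609.23143, 2026.
- [CPS] L. Chicli, L. Pottier, C. Simpson. Mathematical quotients and quotient types in Coq. *TYPES 2002*.
- [Fr] H. Friedman. Classically and intuitionistically provably recursive functions. *Higher Set Theory*, 1978.
- [GA] N. Gambino, P. Aczel. The generalised type-theoretic interpretation of constructive set theory. *J. Symb. Logic* 71, 2006.
- [Go] N. Goodman. Relativized realizability in intuitionistic arithmetic of all finite types. *J. Symb. Logic* 43, 1978.
- [HRR] J. M. E. Hyland, E. Robinson, G. Rosolini. The discrete objects in the effective topos. *Proc. London Math. Soc.* 60, 1990.
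- [Hy] J. M. E. Hyland. A small complete category. *Ann. Pure Appl. Logic* 40, 1988.
- [JM] A. Joyal, I. Moerdijk. *Algebraic Set Theory*. Cambridge, 1995.
- [Jo] P. Johnstone. *Sketches of an Elephant*. Oxford, 2002.
- [JT] A. Joyal, M. Tierney. An extension of the Galois theory of Grothendieck. *Mem. AMS* 309, 1984.
- [LO] S. Lee, J. van Oosten. Basic subtoposes of the effective topos. *Ann. Pure Appl. Logic* 164, 2013.
- [LW] P. Lumsdaine, M. Warren. The local universes model. *ACM Trans. Comput. Logic* 16, 2015.
- [Ma] A. Mathias. The strength of Mac Lane set theory. *Ann. Pure Appl. Logic* 110, 2001.
- [OB] D. Otten, B. van den Berg. Conservativity of type theory over higher-order arithmetic. *CSL 2024*. We refer to the rules and sections of arXiv:2308.15288, August 2023.
- [Pi] A. Pitts. *The Theory of Triposes*. PhD thesis, Cambridge, 1981.
- [RSS] E. Rijke, M. Shulman, B. Spitters. Modalities in homotopy type theory. *Log. Methods Comput. Sci.* 16, 2020.
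- [Ue] T. Uemura. Cubical assemblies, a univalent and impredicative universe and a failure of propositional resizing. *TYPES 2018*; arXiv:1803.06649.
- [vO] J. van Oosten. Realizability with a local operator of A. M. Pitts. *Theoret. Comput. Sci.* 546, 2014.
- [We] B. Werner. Sets in types, types in sets. *TACS 1997*.
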